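\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{\Large Markov exponents of plane cusps\\ and of singular algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract-} We determine the Markov exponent of every compact semianalytic plane domain bounded by disjoint Jordan curves. At a cusp it is a Puiseux exponent divided by the least order of a nonconstant entire function bounded on a model cusp. This order varies continuously with the coefficients of the cusp. Consequently every real number $m\ge2$ is the Markov exponent of a semialgebraic plane domain, and the tangential Markov exponent of a real algebraic surface with an isolated singularity can be irrational.

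\section{Introduction}

Bos, Levenberg, Milman and Taylor \cite{BLMT1} proved that a smooth compact submanifold of $\R^N$ without boundary is algebraic exactly when it satisfies a tangential Markov inequality with exponent $1$. Singular sets are studied in \cite{BLMT2,BM}. On a real algebraic curve, Gendre \cite{Gendre} obtained a local inequality with exponent $2k$ at a point of multiplicity $k$, and proposed the multiplicity as the geometric meaning of the exponent. For sets with interior, Paw\l ucki and Ple\'sniak \cite{PP} showed that every fat compact subanalytic set has a finite Markov exponent. Its value has been found for particular families: Goetgheluck \cite{Goet} obtained $2\alpha$ for the cusp $0\le y\le x^\alpha$, and further cases are in \cite{KS,Beb}. Erd\'elyi and Kro\'o \cite{EK} gave bounds for the domains $x^\alpha/2\le y\le2x^\alpha$. Recently Bia\l as-Cie\.z and Pierzcha\l a \cite{BP} proved that the Markov exponent is always the reciprocal of the best H\"older exponent of the Green function, which leaves the problem of finding either number. For polynomials of one complex variable, corners produce irrational exponents between $1$ and $2$ \cite{Szego}. For real semialgebraic sets, all the exponents computed so far are, to our knowledge, rational.

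In this article we find the exponent of all semianalytic plane domains with Jordan boundary, and show that from dimension two on it cannot be expressed through multiplicities or other discrete invariants. For example, as $\kappa$ runs over $(1,\infty)$, the exponent of
\[
\{(x,y):0\le x\le1,\ x^{3/2}\le y\le\kappa x^{3/2}\}
\]
takes every value between $3$ and $6$. The same phenomenon occurs for tangential inequalities on a family of compact algebraic surfaces with constant multiplicity and Milnor number.

The main step is a duality on a model cusp. A nonconstant plurisubharmonic function of slow growth that is bounded above on the cusp yields one polynomial, and products of dilates of this polynomial concentrate at the tip. The nonexistence of such functions and the existence of such a polynomial are both stable under perturbation. This gives matching bounds as well as continuity.

Several tools are borrowed. Passing from H\"older estimates for the Green function to Markov inequalities follows \cite{PP,Gendre}. Our choice of scales is the device of P\'olya peaks. Turning plurisubharmonic functions into holomorphic ones by $L^2$ extension from a point is classical, and is also the main tool of \cite{BP}. Products of dilates are the classical way to build rapidly decreasing entire functions.

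\section{Statement of the theorems}

We regard $\R^N$ as a subset of $\C^N$, and polynomials have complex coefficients. For a compact set $K\subset\R^N$ put
\[
M_n(K)=\sup\{\|\nabla P\|_K:\deg P\le n,\ \|P\|_K\le1\},
\]
where $\|\cdot\|_K$ is the uniform norm. The \emph{Markov exponent} $m(K)$ is the infimum of the $m$ with $M_n(K)=O(n^m)$. For a compact real algebraic surface $X$ we define $M_n^T(X)$ in the same way, using the derivatives $D_vP(a)$ at regular points $a\in X$ along unit tangent vectors $v$.

An \emph{admissible domain} is a nonempty compact semianalytic set $K\subset\R^2$ that is a topological surface with boundary. Near each boundary point, $K$ is a sector between two analytic half-branches, with interior angle in $[0,2\pi]$. The finitely many points with angle $0$ are the \emph{cusps} of $K$. After a rigid motion, a given cusp is the origin and $K$ is locally $\{x\ge0,\ y_1(x)\le y\le y_2(x)\}$, with convergent Puiseux series
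\[
y_i(x)=\psi(x^{1/b})+c_ix^\alpha+o(x^\alpha),\qquad c_1<c_2 .
\]
Here $\alpha>1$ is the first exponent at which the two series differ. Their common part $\psi(x^{1/b})$ has exponents in $(1,\alpha)$, and $b$ is the least common denominator of these exponents ($b=1$ if $\psi=0$). We attach to the cusp the data
\[
\sigma=b\alpha,\qquad e=\sum_{\zeta^b=1,\ \zeta\ne1}\ord_0\bigl(\psi(s)-\psi(\zeta s)\bigr),\qquad \beta=\sigma+e,\qquad I=[c_1,c_2].
\]

Let now $\beta>1$ be any rational number and $I$ any compact interval of positive length. For $z=(s,\eta)\in\C^2$ and $t>0$ put
\[
\delta_tz=(ts,t^\beta\eta),\qquad \|z\|=\max(|s|,|\eta|^{1/\beta}),\qquad
\Gamma=\Gamma(I)=\{(t,ct^\beta):t\ge0,\ c\in I\}.
\]
The \emph{order} of an entire function $F$ on $\C^2$ is the infimum of the $\rho>0$ for which $\log|F(z)|\le C(1+\|z\|)^\rho$ with some $C$. We define
\[
\lambda_\beta(I)=\inf\{\text{order of }F:\ F\text{ entire, nonconstant, bounded on }\Gamma(I)\}.
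\]

\begin{thm}\label{T1}
Let $K$ be an admissible domain. Put $m=2$ if $K$ has no cusp, and otherwise
\[
m=\max_{\text{cusps of }K}\ \frac{\sigma}{\lambda_\beta(I)} .
\]
Then $M_n(K)=n^{m+o(1)}$, so that $m(K)=m$. The Green function $V_K$ has the H\"older continuity property with every exponent below $1/m$, and with none above $1/m$.
\end{thm}

\begin{thm}\label{T2}
Let $\beta=q/p>1$, in lowest terms.
\begin{enumerate}
\item We have $\frac1{2p}\le\lambda_\beta(I)\le\frac12$, and $\lambda_\beta(I)=\frac12$ if $0\in I$.
\item $\lambda_\beta(I)$ is the infimum of the $\rho\in(0,1)$ for which there is a polynomial $Q$ with $Q(0)=1$ and
\[
\int_0^\infty\log|Q(t,ct^\beta)|\,\frac{dt}{t^{1+\rho}}<0\qquad\text{for all }c\in I .
\]
\item $\lambda_\beta(I)$ is nondecreasing in $I$ and continuous in the endpoints of $I$.
\item If $0\notin I$, then $\lambda_\beta(I)=\lambda_\beta([1,\kappa])$, where $\kappa=\max_I|c|/\min_I|c|$. This number tends to $\frac1{2p}$ as $\kappa\to1$, and to $\frac12$ as $\kappa\to\infty$.
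\end{enumerate}
\end{thm}

Thus a cusp contributes the rational number $2\sigma$ if $\sigma$ is an integer or $c_1c_2\le0$. This includes Goetgheluck's theorem for rational $\alpha$. The remaining cusps behave differently.

\begin{cor}\label{C1}
Let $\alpha=q/p>1$, in lowest terms, with $p\ge2$. The Markov exponent of
\[
K_{\alpha,\kappa}=\{(x,y):0\le x\le1,\ x^\alpha\le y\le\kappa x^\alpha\}
\]
is a continuous nonincreasing function of $\kappa\in(1,\infty)$, with limits $2q$ and $2q/p$ at the two ends. For each $N\ge2$, the Markov exponents of the fat compact semialgebraic subsets of $\R^N$ fill the half-line $[2,\infty)$.
\end{cor}

For $A>1$ consider the compact algebraic surface
\[
X_A=\{(x,y,w)\in\R^3:\ w^2+(y^4-Ax^3)^2=x^6-x^8\}.
\]
Its only singular point is the origin. The principal part of the equation there is the quasihomogeneous polynomial $w^2+(y^4-(A+1)x^3)(y^4-(A-1)x^3)$. So for every $A$ the complex singularity is isolated, with multiplicity $2$ and Milnor number $35$.

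\begin{thm}\label{T3}
We have $M_n^T(X_A)=n^{\mu(A)+o(1)}$, where
\[
\mu(A)=\frac{3}{\lambda_{3/2}\bigl([\sqrt{A-1},\sqrt{A+1}\,]\bigr)} .
\]
The function $\mu$ is continuous and takes every value in $(6,12)$.
\end{thm}

\section{Preliminaries}

The letters $C$ and $\eps$ denote positive constants that may change from line to line. We write psh for plurisubharmonic, and $\Omega=\{(s,\eta)\in\C^2:s\ne0\}$.

\subsection{Green function with pole at infinity and the property HCP}

For a compact set $K$, let $V_K$ be the supremum of the functions $(\deg P)^{-1}\log|P|$ over nonconstant polynomials with $\|P\|_K\le1$. The Bernstein--Walsh inequality reads $|P|\le\|P\|_K\exp(\deg P\cdot V_K)$. The set $K$ has the H\"older continuity property (HCP) with exponent $\gamma$ if $V_K\le C\dist(\cdot,K)^\gamma$ near $K$. Cauchy's inequality on discs of radius $\eps n^{-1/\gamma}$ then gives
\begin{equation}\label{hcp}
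M_n(K)=O(n^{1/\gamma}).
\end{equation}
A fat compact subanalytic set has HCP with some exponent \cite{PP}. In particular, for an admissible domain, $V_K$ is continuous, psh, nonnegative and zero on $K$. See \cite{Klimek} for background.

\begin{lem}\label{rh}
Let $\Pi\subset\R^2$ be a closed rhombus with side $\ell$ and angle $\theta$ at a vertex $a$. Let $u$ be psh on the ball of $\C^2$ with centre $a$ and radius $5\ell$. If $u\le B$ there, with $B\ge0$, and $u\le0$ on $\Pi$, then
\[
u(a+h)\le C_\theta B\,(|h|/\ell)^{1/2}\qquad(|h|<5\ell).
\]
\end{lem}

\begin{pf}
Let $v_1,v_2$ be the edge vectors of $\Pi$ at $a$, and put $U(\tau_1,\tau_2)=u(a+\tau_1v_1+\tau_2v_2)$ for $|\tau_j|\le2$. Let $g=V_{[0,1]}/\min_{|\tau|=2}V_{[0,1]}$. The maximum principle in $\{|\tau|<2\}\setminus[0,1]$ gives $U\le Bg(\tau_1)$ when $\tau_2\in[0,1]$. Applied next in the second variable, it gives $U\le Bg(\tau_1)+Bg(\tau_2)$. Since $g(\tau)\le C|\tau|^{1/2}$, the estimate holds for $|h|\le\eps_\theta\ell$. For larger $h$ it follows from $u\le B$.
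\end{pf}

We shall apply this to regions between two $L$-Lipschitz graphs whose vertical distance is at least $d$. Away from the lateral ends, every point of such a region is a vertex of a rhombus contained in it, with a vertical diagonal, whose side and angle depend only on $L$ and $d$. The side can be decreased at will. Likewise, outside any neighbourhood of its cusps, an admissible domain $K$ satisfies a uniform interior cone condition. So for $a\in K$ outside such a neighbourhood,
\begin{equation}\label{half}
V_K(a+h)\le C|h|^{1/2}\qquad(|h|\le1).
\end{equation}

\subsection{Entire and plurisubharmonic functions}

We use three standard results.

\smallskip\noindent
(W) A subharmonic function on $\C$ that is at most $C(1+|\tau|)^\theta$ with $\theta<1/2$, and is bounded above on a half-line, is constant. This is the Phragm\'en--Lindel\"of theorem in the slit plane, followed by Liouville's theorem. In particular, an entire function of order less than $1/2$ that is $O(t^d)$ on $[1,\infty)$ is a polynomial of degree at most $d$: subtract a Taylor polynomial and divide by a power of the variable.

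\smallskip\noindent
(H) A locally uniformly bounded sequence of psh functions has a subsequence $u_k$ converging in $L^1_{loc}$ to a psh function $u$. If $z_k\to z$, then $\limsup u_k(z_k)\le u(z)$. See \cite[Section 3.2]{Hor}.

\smallskip\noindent
(OT) There is an absolute constant $C$ such that, for every psh function $\varphi$ on $\C^2$ and every $z_0$ with $\varphi(z_0)>-\infty$, some entire function $F$ satisfies $F(z_0)=1$ and
\[
\int_{\C^2}|F|^2e^{-\varphi}(1+|z-z_0|^2)^{-4}\le Ce^{-\varphi(z_0)} .
\]
This follows by applying twice the Ohsawa--Takegoshi theorem \cite{OT} on extension from a hyperplane $\{l=0\}$ with the weight $e^{-\varphi}(1+|l|^2)^{-2}$.

\subsection{Puiseux coordinates at a cusp}\label{puis}

Fix a cusp of an admissible domain $K$, placed as in Section 2. Below, $\zeta$ runs over the $b$-th roots of unity. For $\zeta\ne1$ put $e_\zeta=\ord_0(\psi(s)-\psi(\zeta s))$. It is finite because $b$ is minimal, and $e_\zeta<\sigma$. Write
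\[
\prod_{\zeta\ne1}(\psi(s)-\psi(\zeta s))=C_0s^e(1+O(s)),\qquad C_0\ne0 .
\]
With $x=s^b$, define
\[
f(x,y)=C_0^{-1}\prod_\zeta(y-\psi(\zeta s)),\qquad
g_i(x,y)=\sum_\zeta(\zeta s)^{i-e}\frac{f(x,y)}{y-\psi(\zeta s)}\quad(i\ge e).
\]
These are polynomials in $(s,y)$ invariant under $s\mapsto\zeta s$, hence polynomials in $(x,y)$. Put also
\[
\Phi(s,\eta)=(s^b,\psi(s)+\eta s^{-e})\ \text{ on }\Omega,\qquad
D(r)=\{(x,y)\in\C^2:|x|\le r^b,\ |f|\le r^\beta\}.
\]
The sets $D(r)$ are compact. The points of $K$ near the tip, other than the tip itself, are
\[
a(s,c)=\Bigl(s^b,\ \frac{(c_2-c)y_1(s^b)+(c-c_1)y_2(s^b)}{c_2-c_1}\Bigr),\qquad 0<s\le s_0,\ c\in I .
\]
The second coordinate equals $\psi(s)+s^\sigma(c+o(1))$. The map $\Phi\circ\delta_r$ sends into $K$ the region
\begin{equation}\label{reg}
0<s\le s_0/r,\qquad \gamma_{1,r}(s)\le\eta\le\gamma_{2,r}(s),
\end{equation}
where $\gamma_{i,r}(s)=r^{-\sigma}s^e\bigl(y_i(r^bs^b)-\psi(rs)\bigr)$. As $r\to0$, $\gamma_{i,r}\to c_is^\beta$ in $C^1$ on compact subsets of $(0,\infty)$.

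\begin{lem}\label{coord}
\begin{enumerate}
\item As $s\to0$, uniformly in $c\in I$, we have $f(a(s,c))=s^\beta(c+o(1))$ and $g_i(a(s,c))=s^i(1+o(1))$.
\item As $r\to0$, $r^{-\beta}f\circ\Phi\circ\delta_r(s,\eta)\to\eta$ locally uniformly on $\Omega$.
\item For small $r$, every point of $D(r)$ with $|x|=r^b$ equals $\Phi(\delta_rz)$ with $z$ in a fixed compact subset of $\Omega$.
\item Let $a=a(r,c)$, or let $a$ be the tip and $r=0$. If $h\in\C^2$ and $\eps r^\sigma\le|h|\le1$, then $a+h\in D(C_\eps|h|^{1/\sigma})$.
\end{enumerate}
\end{lem}

\begin{pf}
If $y-\psi(s)=O(|s|^\sigma)$, then $y-\psi(\zeta s)\sim\psi(s)-\psi(\zeta s)$ for $\zeta\ne1$, because $e_\zeta<\sigma$. Hence $f=(y-\psi(s))s^e(1+o(1))$. This gives 2 and the first half of 1. In $g_i$, the term $\zeta=1$ is $s^i(1+o(1))$, and the others are $O(s^{i+\sigma-e_\zeta})$.

For 3, choose the $b$-th root $s$ of $x$ that minimizes $|y-\psi(s)|$. Then $|y-\psi(\zeta s)|\ge\frac12|\psi(s)-\psi(\zeta s)|\ge\eps r^{e_\zeta}$ for $\zeta\ne1$. So $|f|\le r^\beta$ forces $|y-\psi(s)|\le Cr^\sigma$, and we can take $z$ with first coordinate of modulus $1$ and bounded second coordinate.

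For 4, put $t=|h|^{1/\sigma}$ and $a+h=(x,y)$. Then $r\le Ct$ and $|x|\le Ct^b$. Let $s$ be the principal $b$-th root of $x$. The exponents of $\psi(x^{1/b})$ exceed $1$, so this function is Lipschitz on bounded parts of the closed upper and lower half-planes. Thus $|\psi(s)-\psi(r)|\le C|h|$ and $|y-\psi(s)|\le Ct^\sigma$. It follows that $|y-\psi(\zeta s)|\le Ct^{e_\zeta}$ for $\zeta\ne1$, and $|f(x,y)|\le Ct^\beta$.
\end{pf}

\section{The model cusp and H\"older continuity of the extremal function}

Throughout this section $\beta=q/p$ is in lowest terms and $\lambda=\lambda_\beta(I)$.

\subsection{From plurisubharmonic functions to entire functions}

\begin{lem}\label{bounds}
We have $\frac1{2p}\le\lambda\le\frac12$. If $0\in I$, then $\lambda=\frac12$.
\end{lem}

\begin{pf}
The function $\cos\sqrt s$ shows that $\lambda\le1/2$. Let $F$ be entire and bounded on $\Gamma$. If its order is less than $1/(2p)$, then (W) shows that $F(\tau^p,c\tau^q)=F(0)$ for all $c\in I$. So $F$ is constant on $\Gamma$, and hence on $\C^2$.

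Suppose that $0\in I$ and that the order is less than $1/2$. Changing the sign of $\eta$ if necessary, assume $c_2>0$. For each $\eta\ge0$, the set $\Gamma$ contains a horizontal half-line at height $\eta$, so $F(\cdot,\eta)$ is constant by (W). Hence $F$ depends only on $\eta$. It is bounded for $\eta\ge0$, so it is constant by (W) again.
\end{pf}

\begin{pro}\label{key}
Let $0<\rho<1/2$. Suppose that there is a nonconstant psh function $u$ on $\C^2$, bounded above on $\Gamma$, with $u(z)\le C(1+\|z\|)^\rho$. Then for every $M\ge1$ there is a nonzero entire function of order at most $\rho$ that is bounded on $\Gamma$ and divisible by $s^M$. In particular $\lambda\le\rho$.
\end{pro}

\begin{pf}
Replace $u$ by $\max(u-\sup_\Gamma u,0)$, which is still nonconstant by Liouville's theorem. Let $\mathcal H$ be the space of entire functions with
\[
\|F\|_{\mathcal H}^2=\int_{\C^2}|F|^2e^{-2u}(1+|z|^2)^{-4}<\infty .
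\]
By the mean value inequality and Cauchy's inequalities on unit balls, the elements of $\mathcal H$ and their derivatives have order at most $\rho$.

Let $t\ge1$ and $c\in I$. The function $u\circ\delta_t$ vanishes on $\Gamma$ and is at most $Ct^\rho$ on a fixed neighbourhood of $\{1\}\times I$. Lemma \ref{rh} gives $u\circ\delta_t((1,c)+h)\le Ct^\rho|h|^{1/2}$ for small $h$. Therefore $u\le C$ on the bidisc with centre $(t,ct^\beta)$ and radii
\[
\eps t^{1-2\rho},\qquad \eps t^{\beta-2\rho}.
\]
Both radii are at least $\eps$, and $|z|\le Ct^\beta$ on this bidisc. The mean value inequality gives $|F|\le C\|F\|_{\mathcal H}t^{4\beta}$ on the concentric bidisc of half the size. By Cauchy's inequalities,
\begin{equation}\label{gain}
|\partial_\eta^kF(t,ct^\beta)|\le C_k\|F\|_{\mathcal H}\,t^{4\beta-k(\beta-2\rho)}\qquad(F\in\mathcal H,\ k\ge0).
\end{equation}
Fix $k$ with $k(\beta-2\rho)\ge4\beta+M$. Then $s^M\partial_\eta^kF$ is bounded on $\Gamma$. It remains to show that $\partial_\eta^kF\not\equiv0$ for some $F\in\mathcal H$.

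Suppose not. Then each $F\in\mathcal H$ has the form $\sum_{j<k}a_j(s)\eta^j$, with $a_j$ entire of order less than $1/2$. Using \eqref{gain} for $F$ itself and interpolating at $k$ distinct points of $I$, we get $a_j(t)=O(t^{4\beta})$ on $[1,\infty)$. By (W), $a_j$ is a polynomial of degree at most $4\beta$. So $\mathcal H$ is a finite-dimensional space of polynomials, and for some $d$,
\[
|F(z)|\le C\|F\|_{\mathcal H}(1+|z|)^d\qquad(F\in\mathcal H).
\]
By (OT), for each $z_0$ there is $F\in\mathcal H$ with $F(z_0)=1$ and $\|F\|_{\mathcal H}\le C(1+|z_0|)^4e^{-u(z_0)}$. Hence $u(z)\le(d+4)\log(1+|z|)+C$.

For $t>0$ the subharmonic function $u(t,\cdot)$ now has logarithmic growth and vanishes on $t^\beta I$. Thus $u(t,\eta)\le(d+4)V_I(\eta/t^\beta)$. For fixed $\eta$ this is bounded for $t\ge1$, so $u(\cdot,\eta)$ is constant by (W). Then $u$ is a function of $\eta$ alone, and it vanishes on a half-line. By (W) it is constant, a contradiction.
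\end{pf}

\begin{cor}\label{comp}
Let $0<\rho<\lambda$. There is no sequence of psh functions $u_k\ge0$ on $\Omega$ with the following three properties.
\begin{enumerate}
\item There is $B$ such that, on each compact subset of $\Omega$, $u_k(z)\le B\max(1,\|z\|)^\rho$ for large $k$.
\item Over each compact interval of $(0,\infty)$ and for large $k$, $u_k$ vanishes on the real region between two graphs, which converge in $C^1$ to those of $c_1s^\beta$ and $c_2s^\beta$.
\item $u_k(z_k)=1$ for points $z_k$ in a fixed compact subset of $\Omega$.
\end{enumerate}
\end{cor}

\begin{pf}
Suppose that there is one. By (H), a subsequence converges to a psh function $u\ge0$ on $\Omega$ with $u\le B\max(1,\|z\|)^\rho$, and $u\ge1$ at some point. Being locally bounded above, $u$ extends across $\{s=0\}$ with the same bound.

Let $a\in\Gamma\setminus\{0\}$. By property 2 there are points $a_k\to a$ that are vertices of rhombi of fixed small side and fixed angle on which $u_k=0$. Lemma \ref{rh} gives $u_k(a_k+h)\le C|h|^{1/2}$ for small $h$. So $u(a+h)\le C|h|^{1/2}$ almost everywhere, and $u(a)=0$ by the mean value inequality. Thus $u$ is nonconstant and bounded on $\Gamma$. As $\rho<\lambda\le1/2$, this contradicts Proposition \ref{key}.
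\end{pf}

\subsection{A polynomial criterion}

Fix $0<\rho<1$. Let $\mathcal E_\rho$ be the set of entire functions $\Theta$ of order less than $\rho$ with $\Theta(0)=1$. For such a function and for $c$ in a bounded set,
\begin{equation}\label{maj}
\log|\Theta(t,ct^\beta)|\le C\min(t,t^{\rho_1})\qquad(t>0)
\end{equation}
with some $\rho_1<\rho$. We can therefore define
\[
J_\rho\Theta(c)=\int_0^\infty\log|\Theta(t,ct^\beta)|\,\frac{dt}{t^{1+\rho}}\in[-\infty,\infty).
\]
The operator $J_\rho$ turns products into sums. By Fatou's lemma, $J_\rho\Theta$ is upper semicontinuous.

\begin{lem}\label{trunc}
If $\Theta\in\mathcal E_\rho$ and $J_\rho\Theta<0$ on $I$, then $J_\rho Q<0$ on $I$ for every Taylor polynomial $Q$ of $\Theta$ of sufficiently high order.
\end{lem}

\begin{pf}
The sum of the moduli of the Taylor terms of $\Theta$ at $(s,\eta)$ is at most four times the maximum of $|\Theta|$ on the bidisc of radii $2|s|$ and $2|\eta|$. So \eqref{maj} holds with one constant for all the Taylor polynomials $Q_k$. If $J_\rho Q_k(c^{(k)})\ge0$ along a subsequence with $c^{(k)}\to c\in I$, then Fatou's lemma gives $J_\rho\Theta(c)\ge0$.
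\end{pf}

\begin{lem}\label{rays}
Let $Z$ be a finite set of nonzero real numbers of the same sign, let $M\ge1$, and suppose that $\rho>1/(2p)$. There is $\Theta\in\mathcal E_\rho$ such that $\Theta-1$ is divisible by $s^M$ and $J_\rho\Theta<0$ on $Z$.
\end{lem}

\begin{pf}
We may assume that $Z$ has $\nu\ge1$ elements. Put $L=pM+pq\nu$. For $k\ge L$ choose $j_0\in\{0,\dots,p-1\}$ with $qj_0\equiv k\pmod p$, and put $j_l=j_0+pl$. The numbers $c^p$, $c\in Z$, are distinct. So there are coefficients $a_l$, depending only on $k\bmod p$, with $\sum_{l<\nu}a_lc^{j_l}=1$ on $Z$. The polynomial
\[
U_k(s,\eta)=\sum_{l=0}^{\nu-1}a_l\,s^{(k-qj_l)/p}\eta^{j_l}
\]
is divisible by $s^M$. It satisfies $|U_k(z)|\le C\|z\|^{k/p}$, and $U_k(t,ct^\beta)=t^{k/p}$ for $c\in Z$.

Write $\sin^{2L}\sqrt\tau=\sum_{k\ge L}b_k\tau^k$, and note that $\sum|b_k|R^k\le e^{2L\sqrt R}$. Then $\Theta=1-\sum b_kU_k$ is entire of order at most $1/(2p)$. For $c\in Z$ we have $\Theta(t,ct^\beta)=1-\sin^{2L}(t^{1/(2p)})$, so $J_\rho\Theta(c)<0$.
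\end{pf}

The next lemma converts a negative integral into exponential decay. Fix exponents $\nu_1,\dots,\nu_d\ge1$, and for $\xi\in\C^d$ put $q_\xi(t)=1+\sum_l\xi_lt^{\nu_l}$.

\begin{lem}\label{riem}
Let $\Xi\subset\C^d$ be compact, and suppose that $\int_0^\infty\log|q_\xi(t)|\,t^{-1-\rho}dt<0$ for all $\xi\in\Xi$. Then there are constants $k,C>0$ such that
\[
\sum_{j=1}^n\log\bigl|q_\xi\bigl((T/j)^{1/\rho}\bigr)\bigr|\le C-T/k
\]
whenever $\dist(\xi,\Xi)\le1/k$, $T>0$ and $n\ge kT$.
\end{lem}

\begin{pf}
Put $G_\xi(\tau)=\log|q_\xi(\tau^{-1/\rho})|$. The hypothesis says that $\int_0^\infty G_\xi<0$ for $\xi\in\Xi$. For $\xi$ in a bounded set,
\[
G_\xi(\tau)\le\Lambda(\tau):=\log\Bigl(1+C\sum_l\tau^{-\nu_l/\rho}\Bigr).
\]
The function $\Lambda$ is positive, decreasing and integrable on $(0,\infty)$. The sum in the statement is $\sum_{j\le n}G_\xi(j/T)$, so it is always at most $T\int\Lambda$.

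It therefore suffices to find $k$ such that the sum is at most $-T/k$ under the further condition $T\ge k$. If there were no such $k$, we would obtain sequences $\xi^{(k)}\to\xi\in\Xi$ and $T_k\to\infty$, with $n_k/T_k\to\infty$, such that
\[
\liminf_{k\to\infty}\int_0^{n_k/T_k}G_{\xi^{(k)}}\bigl(\lceil T_k\tau\rceil/T_k\bigr)\,d\tau\ge0 .
\]
The integrands are at most $\Lambda$ and converge pointwise to $G_\xi$. Fatou's lemma gives $\int G_\xi\ge0$, a contradiction.
\end{pf}

\begin{pro}\label{crit}
Let $0<\rho<1$.
\begin{enumerate}
\item If $J_\rho\Theta<0$ on $I$ for some $\Theta\in\mathcal E_\rho$, then $\lambda\le\rho$.
\item If $\rho>\lambda$, then for every $M\ge1$ there is a polynomial $Q\in1+s^M\C[s,\eta]$ with $J_\rho Q<0$ on $I$.
\end{enumerate}
\end{pro}

\begin{pf}
1. By Lemma \ref{trunc} we may take for $\Theta$ a polynomial $Q$. Since $1/\rho>1$, the product
\[
F(z)=\prod_{j\ge1}Q(\delta_{j^{-1/\rho}}z)
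\]
defines an entire function, and $F(0)=1$. The majorant $\Lambda$ of the preceding proof, with $T=\|z\|^\rho$, gives $\log|F(z)|\le C\|z\|^\rho$. Apply Lemma \ref{riem} to the functions $t\mapsto Q(t,ct^\beta)$, $c\in I$, with $T=t^\rho$, and let $n\to\infty$. We get $\log|F(t,ct^\beta)|\le C-t^\rho/k$. So $F$ is nonconstant and bounded on $\Gamma$.

2. By Lemma \ref{trunc} it suffices to find $\Theta\in\mathcal E_\rho$, congruent to $1$ modulo $s^M$, with $J_\rho\Theta<0$ on $I$. If $\lambda=1/2$, take $\Theta=1-\sin^{2M}\sqrt s$.

Suppose that $\lambda<1/2$. By Lemma \ref{bounds}, $0\notin I$ and $\rho>1/(2p)$. Choose a nonconstant entire function $F_0$, bounded on $\Gamma$, of order less than $\min(\rho,1/2)$. Proposition \ref{key}, applied to $\log|F_0|$, gives a nonzero entire function $F$ of order less than $\rho$ that is bounded on $\Gamma$ and divisible by $s^M$. Put $F^*(z)=\overline{F(\bar z)}$. Replacing $F$ by a multiple of $F+F^*$ or of $F-F^*$, we may assume that $F$ is real on $\R^2$ and that $|F|\le1$ on $\Gamma$.

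Let $\Theta_0=1-F^2$. Then $0\le\Theta_0\le1$ on $\Gamma$. Hence $J_\rho\Theta_0\le0$ on $I$, with strict inequality outside
\[
Z=\{c\in I:\ F(t,ct^\beta)=0\text{ for all }t>0\}.
\]
This set is finite, because $F(t_0,\cdot)\not\equiv0$ for some $t_0>0$. Let $\Theta_1$ be the function given by Lemma \ref{rays}. By upper semicontinuity, $J_\rho\Theta_1<0$ on an open neighbourhood $W$ of $Z$. On the compact set $I\setminus W$ we have $J_\rho\Theta_0\le-\eps$ and $J_\rho\Theta_1\le C$. So $\Theta=\Theta_1\Theta_0^N$ has the required properties for large $N$.
\end{pf}

\subsection{Estimate of the extremal function at a cusp}

In the rest of this section, $\beta$ and $I$ are the data of the cusp fixed in Section \ref{puis}. Put $\omega(r)=\max_{D(r)}V_K$.

\begin{pro}\label{upper}
Let $0<\rho<\lambda$.
\begin{enumerate}
\item $\omega(r)\le Cr^\rho$ for $0<r\le1$.
\item If $r$ is small and $a(r,c)=\Phi(\delta_rz_0)$ with $z_0=(1,\eta_0)$, then
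\[
V_K\circ\Phi\circ\delta_r(z_0+h)\le Cr^\rho|h|^{1/2}\qquad(|h|\le\eps).
\]
\item $V_K(a+h)\le C|h|^{\rho/\sigma}$ for all $a\in K$ near the tip and all small $h\in\C^2$.
\end{enumerate}
\end{pro}

\begin{pf}
1. Suppose that $\omega(r)/r^\rho$ is unbounded. Choose $r_k\in[1/k,1]$ at which this quotient is at least half of its supremum over $[1/k,1]$. Then $r_k\to0$, and
\[
\omega(Rr_k)\le2R^\rho\omega(r_k)\qquad(1\le R\le1/r_k).
\]
We check that the functions $u_k=V_K\circ\Phi\circ\delta_{r_k}/\omega(r_k)$ have the three properties of Corollary \ref{comp}.

By part 2 of Lemma \ref{coord}, on each compact subset of $\Omega$ and for large $k$, the point $\Phi(\delta_{r_k}z)$ lies in $D(2r_k\max(1,\|z\|))$. This gives the first property, with $B=4$. The second is \eqref{reg}. For the third, apply the maximum principle on the algebraic curves $\{f=\text{const}\}$. It shows that $\omega(r_k)$ is attained at a point of $D(r_k)$ with $|x|=r_k^b$, and part 3 of Lemma \ref{coord} supplies $z_k$. This contradicts Corollary \ref{comp}.

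2. On a ball of fixed radius about $z_0$, the function $V_K\circ\Phi\circ\delta_r$ is at most $\omega(Cr)\le Cr^\rho$. It vanishes on the region \eqref{reg}, so Lemma \ref{rh} applies.

3. Let $a=a(r,c)$ and suppose that $|h|\le\eps r^\sigma$ with $\eps$ small. Near $a$, the inverse of $\Phi\circ\delta_r$ is
\[
s=(x/r^b)^{1/b},\qquad \eta=r^{-\sigma}s^e\bigl(y-\psi(x^{1/b})\bigr).
\]
Its derivative is $O(r^{-\sigma})$, since $\sigma>b$ and $\psi(x^{1/b})$ has bounded derivative. By 2, and because $\rho/\sigma<1/2$,
\[
V_K(a+h)\le Cr^\rho(|h|/r^\sigma)^{1/2}\le Cr^\rho(|h|/r^\sigma)^{\rho/\sigma}=C|h|^{\rho/\sigma}.
\]
If $|h|\ge\eps r^\sigma$, or if $a$ is the tip, part 4 of Lemma \ref{coord} gives $V_K(a+h)\le\omega(C|h|^{1/\sigma})\le C|h|^{\rho/\sigma}$.
\end{pf}

\subsection{Polynomials concentrated at a cusp}

\begin{pro}\label{needle}
Let $\lambda<\rho<1$. There are $s_1>0$ and polynomials $P_n$ of degree at most $Cn$ such that, for $0<s\le s_1$ and $c\in I$,
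\begin{align}
|P_n(a(s,c))|&\le C\exp(-\eps ns^\rho),\label{n1}\\
|P_n(a(s,c))-1|&\le Cns^\rho\qquad\text{if }ns^\rho\le1.\label{n2}
\end{align}
At the other points of $K$, except the tip, $|P_n|\le e^{-n}$.
\end{pro}

\begin{pf}
Let $Q=1+\sum a_{ij}s^i\eta^j$ be given by part 2 of Proposition \ref{crit}, with $M=\max(e,1)$. For $r>0$ define the polynomial
\[
Q_r(x,y)=1+\sum a_{ij}\,r^{-i-\beta j}g_i(x,y)f(x,y)^j ,
\]
whose degree is bounded independently of $r$. By part 1 of Lemma \ref{coord},
\begin{equation}\label{Qr}
Q_r(a(s,c))=1+\sum a_{ij}\bigl(c^j+o(1)\bigr)(s/r)^{i+\beta j}.
\end{equation}
The terms $o(1)$ do not depend on $r$, and tend to $0$ with $s$ uniformly in $c$. Choose $R$ larger than the diameter of $K$, put $r_l=(l/n)^{1/\rho}$, and let
\[
P_n=\Bigl(1-\frac{x^2+y^2}{R^2}\Bigr)^{Nn}\prod_{l=1}^nQ_{r_l},
\]
where the integer $N$ is fixed below. The first factor lies in $[0,1]$ on $K$.

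With $T=ns^\rho$ we have $s/r_l=(T/l)^{1/\rho}$. Apply Lemma \ref{riem} to $\Xi=\{(a_{ij}c^j)_{i,j}:c\in I\}$, with the exponents $i+\beta j$. If $s_1$ is small enough, the coefficients in \eqref{Qr} are within $1/k$ of $\Xi$, and $n\ge kT$. This proves \eqref{n1}.

The points of $K$ other than the tip and the $a(s,c)$ with $s\le s_1$ stay at a positive distance from the tip. On $K$ we have $|Q_r|\le Cr^{-d}$ for $r\le1$ and some $d$. Hence
\[
\prod_{l=1}^n|Q_{r_l}|\le C^n(n^n/n!)^{d/\rho}\le e^{Cn}.
\]
For $N$ large, independently of $n$, we get $|P_n|\le e^{-n}$ at those points.

Finally, let $T\le1$. Then $\sum_l|Q_{r_l}(a(s,c))-1|\le C\sum_l(T/l)^{1/\rho}\le CT$. The first factor of $P_n$ is $1+O(ns^{2b})=1+O(T)$. This proves \eqref{n2}.
\end{pf}

\section{Proof of the theorems}

\begin{pf}[Proof of Theorem \ref{T1}]
Each cusp has $\sigma/\lambda_\beta(I)\ge2\sigma>2$, so $m\ge2$. By \eqref{half} and part 3 of Proposition \ref{upper}, $K$ has HCP with every exponent below $1/m$. By \eqref{hcp}, $M_n(K)\le n^{m+o(1)}$.

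For the lower bound, compose the Chebyshev polynomial of degree $n$ with a real affine function whose minimum and maximum on $K$ are $-1$ and $1$. This gives $M_n(K)\ge\eps n^2$.

Now fix a cusp and $\rho\in(\lambda_\beta(I),1)$, and consider $fP_n$, of degree at most $Cn$. Since $|f(a(s,c))|\le Cs^\beta$, Proposition \ref{needle} gives
\[
\|fP_n\|_K\le Cn^{-\beta/\rho}.
\]
Take $s=(T/n)^{1/\rho}$, where $T>0$ is a small constant and $n$ is large. By \eqref{n2} and part 1 of Lemma \ref{coord}, the values of $fP_n$ at $a(s,c_1)$ and $a(s,c_2)$ differ in modulus by at least $\frac12(c_2-c_1)s^\beta$. These two points are joined in $K$ by a vertical segment of length at most $Cs^\sigma$. Hence
\[
\|\partial_y(fP_n)\|_K\ge\eps s^{\beta-\sigma}\ge\eps'n^{\sigma/\rho}\|fP_n\|_K .
\]
As $M_n(K)$ is nondecreasing, $M_n(K)\ge\eps n^{\sigma/\rho}$ for all large $n$. Letting $\rho$ decrease to $\lambda_\beta(I)$, we obtain $M_n(K)\ge n^{m-o(1)}$. By \eqref{hcp}, HCP fails for exponents above $1/m$.
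\end{pf}

\begin{pf}[Proof of Theorem \ref{T2}]
Part 1 is Lemma \ref{bounds}, and part 2 is Proposition \ref{crit}. Monotonicity is clear from the definition.

Let $\lambda_\beta(I)<\rho<1$. Proposition \ref{crit} gives a polynomial $Q$ with $J_\rho Q<0$ on $I$. By upper semicontinuity the same inequality holds on a neighbourhood of $I$. So $\lambda_\beta(I')\le\rho$ for all $I'$ close to $I$, and $\lambda_\beta$ is upper semicontinuous.

Suppose next that $I_k\to I$ and $\lambda_\beta(I_k)<\rho<\lambda_\beta(I)$. Choose nonconstant entire functions $F_k$ of order less than $\rho$ with $|F_k|\le1$ on $\Gamma(I_k)$. Put $m_k(R)=\max_{\|z\|\le R}\log^+|F_k(z)|$. The continuous function $m_k(R)/R^\rho$ is positive for large $R$ and tends to $0$. So it attains a positive maximum over $[1,\infty)$ at some $R_k$. The functions
\[
u_k=\frac{\log^+|F_k\circ\delta_{R_k}|}{m_k(R_k)}
\]
are at most $\max(1,\|z\|)^\rho$, vanish on $\Gamma(I_k)$, and take the value $1$ on the torus $|s|=|\eta|=1$. This contradicts Corollary \ref{comp}, and part 3 is proved.

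The substitution $\eta\mapsto c\eta$ shows that $\lambda_\beta(cI)=\lambda_\beta(I)$ for real $c\ne0$. This gives the first assertion of part 4. With parts 1 and 3 it also gives
\[
\lambda_\beta([1,\kappa])=\lambda_\beta([1/\kappa,1])\longrightarrow\lambda_\beta([0,1])=\tfrac12\qquad(\kappa\to\infty).
\]
Finally, let $1/(2p)<\rho<1$. Lemma \ref{rays} with $Z=\{1\}$ gives $\Theta\in\mathcal E_\rho$ with $J_\rho\Theta(1)<0$. Then $J_\rho\Theta<0$ on $[1,\kappa]$ for $\kappa$ close to $1$, and $\lambda_\beta([1,\kappa])\le\rho$ by Proposition \ref{crit}.
\end{pf}

\begin{pf}[Proof of Corollary \ref{C1}]
The only cusp of $K_{\alpha,\kappa}$ is the origin, with $b=1$, $\sigma=\beta=\alpha$ and $I=[1,\kappa]$. So $m(K_{\alpha,\kappa})=\alpha/\lambda_\alpha([1,\kappa])$, and Theorem \ref{T2} gives the first assertion. With $q=p+1$, the intervals $(2q/p,2q)$ cover $(2,\infty)$. A square has exponent $2$. Taking the product with $[0,1]^{N-2}$ does not change an exponent that is at least $2$, as one sees by applying the inequalities on slices. Conversely, these exponents are finite by \cite{PP}, and at least $2$ by the Chebyshev polynomials used above.
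\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}]
Write the equation of $X=X_A$ as $w^2=G(x,y)$, where $G=x^6-x^8-(y^4-Ax^3)^2$, and let $\tilde X$ be the complex surface with this equation. Since $A>1$, the real points other than the origin have $0<x\le1$. The map $\pi(x,y,w)=(x,y^2)$ sends $X$ onto
\[
K=\Bigl\{(x,Y):0\le x\le1,\ x^{3/2}\bigl(A-\sqrt{1-x^2}\bigr)^{1/2}\le Y\le x^{3/2}\bigl(A+\sqrt{1-x^2}\bigr)^{1/2}\Bigr\},
\]
and all the points of $\tilde X$ over $K$ are real. The set $K$ is an admissible domain with one cusp. Its data are $b=1$, $\sigma=\beta=3/2$ and $I=[\sqrt{A-1},\sqrt{A+1}]$. Here $\Phi$ is the identity and $f=Y$. Put $\lambda=\lambda_{3/2}(I)$.

\emph{Lower bound.} Let $\lambda<\rho<1$ and $W_n=wP_n(x,y^2)$. Since $|w|\le x^3$ on $X$, Proposition \ref{needle} gives $\|W_n\|_X\le Cn^{-3/\rho}$. Take a point of $X$ with $w=0$ and $x=(T/n)^{1/\rho}$, where $T$ is a small constant. The $w$-direction is tangent to $X$ there, and $|\partial_wW_n|\ge1/2$ by \eqref{n2}. Hence $M_n^T(X)\ge\eps n^{3/\rho}$ for large $n$.

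\emph{Upper bound.} Let $0<\rho<\lambda$, $\deg P\le n$ and $\|P\|_X\le1$. On $\tilde X$, the elementary symmetric functions of the four numbers $P(x,\pm y,\pm w)$ are polynomials in $(x,y^2)$ of degree at most $Cn$. They are bounded by $6$ on $K$. The Bernstein--Walsh inequality and the usual bound for the roots of a monic polynomial give
\begin{equation}\label{BW}
|P|\le7\exp(Cn\,V_K\circ\pi)\qquad\text{on }\tilde X .
\end{equation}
Put $r_n=n^{-1/\rho}$. Let $a\in X$ have first coordinate $r>0$, and let $v$ be a unit tangent vector at $a$. We show that $|D_vP(a)|\le Cr_n^{-3}$.

Suppose first that $r\ge r_n$. The substitution $(x,y,w)=(rx',r^{3/4}y',r^3w')$ turns the equation into
\[
w'^2+(y'^4-Ax'^3)^2-x'^6+r^2x'^8=0 .
\]
It sends $a$ to a point $a'$ with $x'=1$, and $v$ to a vector $v'$ with $|v'|\le r^{-3}$. At the real solutions with $x'=1$ and $0\le r\le1$ we have $y'\ne0$. The derivatives in $y'$ and $w'$ vanish together only if $w'=0$, $y'^4=A$ and $r=1$, and then the derivative in $x'$ equals $2$. So the gradient does not vanish on this compact set. By the implicit function theorem there is a holomorphic disc $\chi:\{|\tau|\le\eps\}\to\C^3$ in the rescaled complex surface, with
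\[
\chi(0)=a',\qquad \chi'(0)=v'/|v'|,\qquad |\chi(\tau)-a'|\le C|\tau|,
\]
where the constants are independent of $a$ and $v$. At the point of $\tilde X$ corresponding to $\chi(\tau)$ we have $V_K\circ\pi\le Cr^\rho|\tau|^{1/2}$. This follows from part 2 of Proposition \ref{upper} for small $r$, and from \eqref{half} for the other $r$. Since $nr^\rho\ge1$, we may use \eqref{BW} and Cauchy's inequality on $|\tau|\le\eps(nr^\rho)^{-2}$. This gives
\[
|D_vP(a)|\le C(nr^\rho)^2r^{-3}\le Cn^2r_n^{2\rho-3}=Cr_n^{-3}.
\]

Suppose now that $r\le r_n$. On $\tilde X$ write $P=E_0(x,y)+wE_1(x,y)$ with polynomials $E_0,E_1$. Consider the bidisc
\[
\Delta=\{|x|\le2r_n,\ |y|\le Lr_n^{3/4}\}.
\]
Choose $L$, depending only on $A$, so large that $|G|\ge r_n^6$ on the distinguished boundary of $\Delta$ and that $a$ lies over $\frac12\Delta$. By \eqref{BW} and part 1 of Proposition \ref{upper}, $|P|\le C$ on the part of $\tilde X$ over $\Delta$. Hence $|E_0|\le C$ and $|GE_1^2|\le C$ on $\Delta$. The maximum principle gives $|E_1|\le Cr_n^{-3}$ on $\Delta$. At $a$ we have $|w|\le r_n^3$, so Cauchy's inequalities give
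\[
|\nabla E_0|+|w\nabla E_1|+|E_1|\le Cr_n^{-3}.
\]
As $v$ is tangent to $X$, $D_vP(a)=D_v(E_0+wE_1)(a)$, and the estimate follows.

We have shown that $M_n^T(X)=n^{3/\lambda+o(1)}$. The ratio $\kappa=\sqrt{(A+1)/(A-1)}$ runs over $(1,\infty)$, so the last assertion follows from Theorem \ref{T2} with $p=2$.
\end{pf}

As an example with two Puiseux pairs, take
\[
\{(x,y):0\le x\le1,\ x^{3/2}+x^{7/4}\le y\le x^{3/2}+\kappa x^{7/4}\}.
\]
Here $b=2$, $\sigma=7/2$, $e=3$ and $\beta=13/2$. The exponent is $7/(2\lambda_{13/2}([1,\kappa]))$, and it takes every value between $7$ and $14$.

Some questions remain open. We have no closed formula for $\lambda_\beta([1,\kappa])$. The irrational exponents come from the intermediate value theorem, so we do not know whether they occur for rational $\kappa$. We also do not know whether Markov's inequality holds at the critical exponent itself, and we have not treated points where several sectors of a plane set meet.

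\end{document}
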